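\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Sc}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal decay of radiation profiles of non-radiative solutions to 3D wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast the radiation profile of a weakly non-radiative solution to a three-dimensional wave equation decays, for non-linearities of power $3<p\leq 5$ and without any symmetry assumption. In the critical Sobolev norm, the tail of the profile beyond $r$ is $O(r^{-\kappa})$ with $\kappa=\min\{\frac{p(p-3)}{p-1},\frac{p-1}{2}\}$. If the non-linearity does not depend on $(x,t)$, the exponent improves to $\frac{p(p-3)}{p-1}$ in the whole range. Both exponents are optimal, and both are at least twice the exponent $\frac{p-3}{2}$ of Li, Shen and Wang.
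\end{abstract}

\section{Introduction}

\subsection{Background}

\paragraph{Radiation fields} A free wave in $\Rm^3$ is determined by its radiation profile $G$ in the negative time direction. It is given by
\[
 (\UU G)(x,t)=\frac{1}{2\pi}\int_{\Sp}G(x\cdot\omega+t,\omega)\,d\omega .
\]
Write $\|G\|_\beta$ for the norm of $L^2(\Sp;\dot H^\beta(\Rm))$ and $\mathcal H^{\beta}=\dot H^\beta\times\dot H^{\beta-1}(\Rm^3)$. The correspondence between profiles and initial data is bijective, and
\begin{equation}\label{isometry}
 \|(\UU G,\partial_t\UU G)(\cdot,t)\|_{\mathcal H^{\beta+1}}=\sqrt2\,\|G\|_\beta .
\end{equation}
For rough $G$ we define $\UU G$ by continuity. If $G\in L^2$, the energy of $\UU G$ in $\{|x|>R+|t|\}$ tends to zero in both time directions exactly when $G$ vanishes for $|s|>R$. This theory goes back to Friedlander \cite{friedlander}; the statements above can be found in \cite{LSWei,LSW}.

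\paragraph{Non-radiative solutions} Let $3<p\le5$ and $s_p=\frac32-\frac2{p-1}$. We study real solutions of
\begin{equation}\label{NLW}
 \partial_t^2u-\Delta u=F(x,t,u),\qquad (u,u_t)|_{t=0}=(u_0,u_1)\in\mathcal H^{s_p},
\end{equation}
where $F$ is measurable and
\begin{equation}\label{F1}
 |F(x,t,z)|\lesssim|z|^p,\qquad |F(x,t,z)-F(x,t,z')|\lesssim(|z|+|z'|)^{p-1}|z-z'|. \tag{F1}
\end{equation}
A global solution satisfies Duhamel's formula, has $(u,u_t)\in C(\Rm;\mathcal H^{s_p})$, and belongs to $Y=L_t^{2p/(1+s_p)}L_x^{2p/(2-s_p)}$ on bounded time intervals. We use the definition of \cite{LSW}.

\begin{definition}\label{def}
A global solution $u$ is weakly non-radiative if there are $R_0>0$, times $t_k$ and pairs $(v_{0,k},v_{1,k})$, $k\in\mathbb Z$, such that $(u,u_t)(\cdot,t_k)=(v_{0,k},v_{1,k})$ in $\{|x|>R_0+|t_k|\}$, and such that $t_k\to\pm\infty$ and $\|(v_{0,k},v_{1,k})\|_{\mathcal H^{s_p}}\to0$ as $k\to\pm\infty$.
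\end{definition}

For $p=5$ this holds whenever the exterior energy tends to zero in both time directions; see the extension operator at the end of Section \ref{sec:sharp}. Such solutions are the main obstruction in the channel of energy method. The tails $\PP_r^\pm G=\one_{\{\pm s>r\}}G$ of the profile $G$ of $(u_0,u_1)$ measure how far the data are from those of a non-radiative free wave.

\paragraph{Earlier results} Radial non-radiative solutions are well understood. See Duyckaerts--Kenig--Merle \cite{DKM} and Collot--Duyckaerts--Kenig--Merle \cite{CDKM} for critical equations. For $F=\pm|u|^{p-1}u$ with $3<p<5$, Shen \cite{shen} showed that radial non-radiative solutions with data in $\mathcal H^{s_p}$ are stationary near infinity. Without symmetry there are many more: for the quintic equation, C\^ote--Laurent \cite{CL} proved that the small ones form a manifold tangent to the space of non-radiative free waves.

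The best non-radial decay estimates known to us are the following. For $3<p<5$, Li--Shen--Wang \cite{LSW} proved under \eqref{F1} that
\[
 \|\PP_r^\pm G\|_{s_p-1}\lesssim r^{-\frac{p-3}{2}} .
\]
For $p=5$, Li--Shen--Wang--Wei \cite{LSWW} obtained $r^{-1+\varepsilon}$. Both results rest on the fixed-time $L^6$ estimate of \cite{LSWradon}.

\subsection{Main topics}

We find the best exponents. Throughout the paper
\[
 \alpha=1-s_p\in[0,\tfrac12),\qquad \kappa_0=\frac{p(p-3)}{p-1}=p-\frac52-\alpha,\qquad \kappa=\min\Big\{\kappa_0,\frac{p-1}2\Big\}.
\]
Thus $\kappa=\kappa_0$ if and only if $p\le2+\sqrt5$. We also consider the condition
\begin{equation}\label{F2}
 |F(\mu x,\mu t,z)-F(x,t,z)|\lesssim|\mu-1|\,|z|^p,\qquad \tfrac12\le\mu\le2, \tag{F2}
\end{equation}
which is automatic if $F$ is independent of $(x,t)$.

\begin{theorem}\label{main}
Let $3<p\le5$ and assume \eqref{F1}. Let $u$ be a weakly non-radiative solution of \eqref{NLW}, and let $G$ be the radiation profile of its initial data. There is a constant $C=C(u,F)$ such that for all large $r$:
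\begin{itemize}
\item[(a)] $\|\PP_r^\pm G\|_{s_p-1}\le Cr^{-\kappa}$;
\item[(b)] $\|\PP_r^\pm G\|_{s_p-1}\le Cr^{-\kappa_0}$, if \eqref{F2} holds as well.
\end{itemize}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $3<p\le5$.
\begin{itemize}
\item[(a)] For $F=\pm|u|^{p-1}u$ there is a weakly non-radiative solution with $\|\PP_r^+G\|_{s_p-1}\gtrsim r^{-\kappa_0}$ for all large $r$.
\item[(b)] Let $\varepsilon(r)>0$ tend to zero as $r\to\infty$. There are a smooth bounded function $K(x,t)$ and a weakly non-radiative solution for $F=K(x,t)|u|^{p-1}u$ such that
\[
 \limsup_{r\to\infty}\ \varepsilon(r)^{-1}r^{\frac{p-1}2}\|\PP_r^+G\|_{s_p-1}=\infty .
\]
\end{itemize}
\end{theorem}

Hence neither part of Theorem \ref{main} can be improved by a prescribed factor tending to zero. For $p=4$ the exponent rises from $1/2$ to $4/3$. For $p=5$ it rises from $1-\varepsilon$ to $2$ in general, and to $5/2$ for $F=\pm u^5$.

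\paragraph{The idea} We test $G$ against a function supported far from the origin. The pairing equals $\frac12\iint_{t<0}Fw$, where $w$ is a free wave whose profile is also supported far away. Where $w$ meets the main part of $u$, the two waves travel in different directions. This gives a bilinear estimate, which we combine with new space-time decay estimates for non-radiative free waves. Under \eqref{F2} we also integrate by parts along the scaling vector field.

Several ingredients come from elsewhere. The preliminary iteration in Section \ref{sec:nonlinear} follows \cite{LSW,LSWW}. Proving bilinear estimates with plane waves and null hyperplanes is an idea of Tataru \cite{tataru}; see also \cite{KRT} for physical space methods. The profiles concentrated near an equator in Section \ref{sec:sharp} were used in \cite{LSWradon} to show that the $L^6$ estimate there is sharp.

\paragraph{Structure of this work} Section 2 contains the linear estimates and Section 3 the interaction estimates. We prove Theorem \ref{main} in Section 4 and Theorem \ref{sharp} in Section 5.

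\paragraph{Notations} Implicit constants may depend on $p$, on other fixed exponents and on the constants in \eqref{F1} and \eqref{F2}. In Section 4 they may also depend on $u$. We write $\chi_r$ for the characteristic function of $\{|x|>r+|t|\}$, $\PP_{a,b}G=\one_{\{a<s<b\}}G$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Profiles are convolved in the variable $s$ only, and $k_a=a^{-1}k(\cdot/a)$ for a kernel $k$.

\section{Decay estimates of linear waves}

\subsection{Notations and preliminary results}

\paragraph{Strichartz estimates} By \cite{GV} and \eqref{isometry},
\begin{equation}\label{strichartz}
 \|\UU g\|_{L^q_tL^r_x}\lesssim\|g\|_{\frac12-\frac1q-\frac3r},\qquad \frac1q+\frac1r\le\frac12,\quad r<\infty .
\end{equation}
Moreover, the Duhamel operator maps $Z=L_t^{2/(1+s_p)}L_x^{2/(2-s_p)}$ boundedly to $Y\cap L^\infty_t\mathcal H^{s_p}$. We have $\||v|^p\|_Z=\|v\|_Y^p$. Two cases of \eqref{strichartz} are $\|\UU g\|_Y\lesssim\|g\|_{-\alpha}$ and $\|\UU\partial_sH\|_{Z'}\lesssim\|H\|_\alpha$.

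\paragraph{Cut-off operators} For $|\beta|<\frac12$, multiplication by the characteristic function of an interval is bounded on $\dot H^\beta(\Rm)$, uniformly in the interval. The same holds for balls in $\Rm^3$; see \cite{triebel}. By duality and mollification, for every open interval $I$,
\begin{equation}\label{duality}
 \|\one_I(s)G\|_{-\alpha}\simeq\sup\{|\langle G,H\rangle|:\ H\in C_0^\infty(I\times\Sp),\ \|H\|_\alpha\le1\}.
\end{equation}
If $f$ is supported in $I\times\Sp$, the Sobolev and H\"older inequalities give
\begin{equation}\label{local}
 \|f\|_0\lesssim|I|^\alpha\|f\|_\alpha,\qquad \|f\|_{-\alpha}\lesssim|I|^\alpha\|f\|_0 .
\end{equation}

\paragraph{Kernels} We need a frequency decomposition that respects supports. Fix a real even $\psi\in C_0^\infty((-\frac13,\frac13))$ with $\hat\psi\ge0$, $\hat\psi(0)=0$ and $\int_0^\infty\hat\psi(y)^3\,dy/y=1$. Put $\hat\phi(\nu)=\int_{|\nu|}^\infty\hat\psi(y)^3\,dy/y$. Then we have Calder\'on's formula
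\begin{equation}\label{calderon}
 g=\phi*g+\int_0^1\psi_a*\psi_a*\psi_a*g\,\frac{da}a .
\end{equation}
The kernel $\phi$ is smooth, and \eqref{calderon} shows that it is supported in $[-1,1]$. Also $\hat\phi(\nu)=1+O(\nu^6)$. If $g$ is supported in $|s|\le1$ and $k\in C_0^\infty(\Rm)$, then
\begin{equation}\label{lowbound}
 |(k_a*g)(s,\omega)|\lesssim_k a^{-1}\|g(\cdot,\omega)\|_{\dot H^{-\alpha}},\qquad a\ge1 .
\end{equation}
Indeed, the product of $k_a(s-\cdot)$ with a fixed smooth cut-off has $\dot H^\alpha$ norm $O(a^{-1})$.

\paragraph{Bands and cells} For fixed $(x,t)$, parametrize $\Sp$ by $s=x\cdot\omega+t$ and the angle $\varphi$ around the axis $x$. Then
\begin{equation}\label{archimedes}
 d\omega=|x|^{-1}ds\,d\varphi .
\end{equation}
In particular, if $g$ is supported in $|s|\le b$, then
\begin{equation}\label{Linfty}
 |\UU g(x,t)|\lesssim(b/|x|)^{1/2}\,\big\|\sup\nolimits_s|g(s,\cdot)|\big\|_{L^2(\Sp)} .
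\end{equation}
For $T\ge d>0$ we define a \emph{cell} $D$ and its size $\rho$ by
\[
 D=\{(x,t):T\le|x|<2T,\ d\le|x|-|t|<2d\},\qquad \rho=\sqrt{Td}.
\]
On $D$ we have $\rho^2\le|x|^2-t^2\le8\rho^2$. We also put $D^-=D\cap\{t\le0\}$ and
\[
 D^*=\{(x,t):T\le|x|<2T,\ d/2\le|x|-|t|<4d\}.
\]
The region $\{|x|-|t|\ge R\}$ is the union of the cells with $T,d\in\{R,2R,4R,\dots\}$. Summing over these cells gives
\begin{equation}\label{cellsum}
 \sum_D\rho^{-\epsilon}\lesssim_\epsilon R^{-\epsilon},\qquad\epsilon>0 .
\end{equation}

The next two lemmas will handle low and high frequencies, respectively.

\begin{lemma}\label{homogeneous}
Let $A\in L^2(\Sp)$ and $\Phi(x,t)=\int_{\Sp}A(\omega)\delta(x\cdot\omega+t)\,d\omega$ for $|x|>|t|$. Then
\[
 \|\Phi\|_{L^6(\{|x|^2-t^2>\rho^2\})}\lesssim\rho^{-1/3}\|A\|_{L^2}.
\]
\end{lemma}
\begin{proof}
Use stereographic coordinates $\omega=(2\zeta,1-|\zeta|^2)/(1+|\zeta|^2)$, $\zeta\in\Rm^2$. Put
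\[
 v=t-x_3,\qquad \ell=\sqrt{|x|^2-t^2},\qquad z=-(x_1,x_2)/v,\qquad\tau=\ell/|v| .
\]
Then $(1+|\zeta|^2)(x\cdot\omega+t)=v(|\zeta-z|^2-\tau^2)$. Hence $\Phi=\pi\ell^{-1}\tau M_\tau f(z)$, where $M_\tau$ is the mean over circles of radius $\tau$ and $f=4A/(1+|\zeta|^2)$. Note that $\|f\|_{L^2(\Rm^2)}=2\|A\|_{L^2}$. On each of the sets $\pm v>0$ we have $dx\,dt=\ell^3\tau^{-3}d\ell\,d\tau\,dz$. Therefore
\[
 \int_{\ell>\rho}|\Phi|^6dx\,dt=C\rho^{-2}\int_0^\infty\!\!\int_{\Rm^2}|\tau^{1/2}M_\tau f|^6\,dz\,d\tau .
\]
The multiplier of $M_\tau$ is the Bessel function $J_0(\tau|\xi|)$. Splitting $J_0$ into Hankel functions gives $y^{1/2}J_0(y)=\sum_\pm e^{\pm iy}m_\pm(y)$, with $|y^jm_\pm^{(j)}(y)|\lesssim_j1$ on $(0,\infty)$. By Mikhlin's theorem,
\[
 \|\tau^{1/2}M_\tau f\|_{L^6_z}\lesssim\sum_\pm\big\|e^{\pm i\tau|\nabla|}|\nabla|^{-1/2}f\big\|_{L^6_z}
\]
uniformly in $\tau$. We conclude by the two-dimensional Strichartz estimate $\|e^{\pm i\tau|\nabla|}h\|_{L^6(\Rm^{1+2})}\lesssim\|h\|_{\dot H^{1/2}}$, see \cite{GV}.
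\end{proof}

\begin{lemma}\label{bands}
Let $d\ge100$ and $a>0$. Let $(x,t),(x',t')\in D^*$, and write $t=-c|x|$, $t'=-c'|x'|$. Then
\[
 \big|\{\omega:|x\cdot\omega+t|\le3,\ |(x-x')\cdot\omega+t-t'|\le a\}\big|\lesssim a^{1/2}T^{-3/2}\sum_\pm|c\pm c'|^{-1/2}.
\]
\end{lemma}
\begin{proof}
Fix $|s|\le3$ and put $h=c+s/|x|$, $h'=c'+s/|x'|$. Then $1-h^2\simeq1-h'^2\simeq d/T$. Let $\vartheta$ be the angle between $x$ and $x'$. On the circle $x\cdot\omega+t=s$, with a suitable origin for $\varphi$,
\[
 x'\cdot\omega+t'-s=|x'|(A+B\cos\varphi),\qquad A=h\cos\vartheta-h',\quad B=\sqrt{1-h^2}\,\sin\vartheta .
\]
We claim that $M=|A|+B\gtrsim\big||h|-|h'|\big|$. If $M\ge1-h^2$, this follows from $\big||h|-|h'|\big|\le\max\{1-h^2,1-h'^2\}$. Otherwise
\[
 1-|\cos\vartheta|\le\sin^2\vartheta\le M^2/(1-h^2)\le M,
\]
so that $\big||h|-|h'|\big|\le|A|+1-|\cos\vartheta|\le2M$. This proves the claim.

The set $\{\varphi:|A+B\cos\varphi|\le\epsilon\}$ has measure $O((\epsilon/M)^{1/2})$. Indeed, its measure is $O((\epsilon/B)^{1/2})$, and when $|A|>2B$ it is empty unless $\epsilon\gtrsim M$. By \eqref{archimedes}, the measure in the lemma is at most a constant times
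\[
 T^{-1}(a/T)^{1/2}\sum_\pm\int_{-3}^3\big|c\pm c'+s(|x|^{-1}\pm|x'|^{-1})\big|^{-1/2}ds .
\]
Finally, $\int_{-3}^3|y+sy'|^{-1/2}ds\lesssim|y|^{-1/2}$ for all real $y,y'$.
\end{proof}

\subsection{Decay estimates}

Let $\gamma(q)=\min\{1-\frac4q,\frac12-\frac1q\}$. The two expressions agree at $q=6$.

\begin{proposition}\label{linear}
Let $4\le q\le2(p-1)$. If $g$ is supported in $|s|\le b$ and $D$ is a cell with $d\ge100b$, then
\[
 \|\UU g\|_{L^q(D)}\lesssim(b/\rho)^{\gamma(q)}\,b^{\frac4q-\frac12-\alpha}\,\|g\|_{-\alpha}.
\]
\end{proposition}
\begin{proof}
By scaling and density we may assume that $b=1$ and that $g$ is smooth. We estimate the two terms of \eqref{calderon}.

\emph{Low frequencies.} Let $u=\UU(\phi*g)$, and define $\Phi$ with $A(\omega)=\|g(\cdot,\omega)\|_{\dot H^{-\alpha}}$. By \eqref{lowbound},
\[
 |u(x,t)|\lesssim\int_{-2}^2\Phi(x,t-s)\,ds .
\]
By \eqref{archimedes}, $\Phi$ is $2\pi/|x|$ times a circular mean of $A$, and circular means are contractions on $L^2(\Sp)$. Together with Lemma \ref{homogeneous} and \eqref{Linfty}, this gives
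\[
 \|u\|_{L^2(D)}\lesssim\rho\|g\|_{-\alpha},\qquad\|u\|_{L^6(D)}\lesssim\rho^{-1/3}\|g\|_{-\alpha},\qquad\|u\|_{L^\infty(D)}\lesssim\rho^{-1/2}\|g\|_{-\alpha}.
\]
H\"older's inequality yields the desired bound for $u$.

\emph{One high frequency.} We claim that if $0<a\le1$ and $f$ is supported in $|s|\le2$, then
\begin{equation}\label{onefreq}
 \|\UU(\psi_a*f)\|_{L^q(D^*)}\lesssim\rho^{-\gamma(q)}a^{\frac4q-\frac12}\|f\|_0,\qquad4\le q\le\infty .
\end{equation}
The cases $q=4$ and $q=\infty$ follow from \eqref{strichartz} and \eqref{Linfty}. By H\"older's inequality it remains to treat $q=6$. For $|c|<1$ and $f\in L^2(\Rm\times\Sp)$ put
\[
 (\mathbf T_cf)(x)=\big[\one_{D^*}\UU(\psi_a*\PP_{-2,2}f)\big](x,-c|x|).
\]
We have $\UU(\psi_a*\PP_{-2,2}f)=\partial_tV$ for a smooth free wave $V$ of energy $O(a^2\|f\|_0^2)$. The energy flux of $V$ through the space-like cone $t=-c|x|$ is at most its energy, and the flux density is at least $\frac12(1-|c|)|\partial_tV|^2$. Since $1-|c|\simeq d/T$ on $D^*$, we get
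\[
 \|\mathbf T_c\mathbf T_{c'}^*\|_{L^2\to L^2}\lesssim a^2T/d .
\]
For two points of $D^*$, the kernel of $\mathbf T_c\mathbf T_{c'}^*$ is
\[
 \frac1{4\pi^2}\int_{\Sp}\int_{-2}^2\psi_a(x\cdot\omega+t-s)\,\psi_a(x'\cdot\omega+t'-s)\,ds\,d\omega .
\]
By Lemma \ref{bands} this is $O(a^{-1/2}T^{-3/2}\sum_\pm|c\pm c'|^{-1/2})$. The Riesz--Thorin theorem gives
\[
 \|\mathbf T_c\mathbf T_{c'}^*\|_{L^{6/5}\to L^6}\lesssim a^{1/3}T^{-2/3}d^{-1/3}\sum_\pm|c\pm c'|^{-1/3}.
\]
By the Hardy--Littlewood--Sobolev inequality in $c$ and the $TT^*$ argument,
\[
 \|\mathbf T_cf\|^2_{L^6(dx\,dc)}\lesssim a^{1/3}T^{-2/3}d^{-1/3}\|f\|_0^2 .
\]
As $dx\,dt\simeq T\,dx\,dc$, we obtain \eqref{onefreq} for $q=6$.

\emph{Summation.} Convolving a profile in $s$ amounts to convolving its wave in $t$. On $D$, the wave of the second term of \eqref{calderon} therefore equals
\[
 \int_0^1\psi_a*_t\big[\one_{D^*}\UU(\psi_a*\psi_a*g)\big]\frac{da}a .
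\]
Apply the dual Littlewood--Paley inequality in $t$, Minkowski's inequality, and \eqref{onefreq} with $f=\psi_a*g$. The $L^q$ norm is at most a constant times
\[
 \rho^{-\gamma(q)}\Big(\int_0^1a^{2(\frac4q-\frac12)}\|\psi_a*g\|_0^2\,\frac{da}a\Big)^{1/2}\lesssim\rho^{-\gamma(q)}\|g\|_{-\alpha},
\]
because $\frac4q-\frac12\ge\alpha$.
\end{proof}

For the critical exponent $q=2(p-1)$ we have $\frac4q-\frac12=\alpha$ and
\begin{equation}\label{critical}
 (p-1)\gamma(2p-2)=\min\Big\{p-3,\frac{p-2}2\Big\}=:p\sigma_0 .
\end{equation}

\begin{corollary}\label{Ydecay}
Let $0<\sigma<\sigma_0$. If $g$ is supported in $|s|\le b$, then $\|\chi_r\UU g\|_Y\lesssim_\sigma(b/r)^\sigma\|g\|_{-\alpha}$ for all $r>0$.
\end{corollary}
\begin{proof}
By \eqref{strichartz} we may assume $r\ge100b$. Proposition \ref{linear} and \eqref{cellsum} give
\[
 \|\chi_r\UU g\|_{L^{2p-2}_{t,x}}\lesssim(b/r)^{\gamma(2p-2)}\|g\|_{-\alpha}.
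\]
We interpolate with \eqref{strichartz} at the regularity $-\alpha$, where every time exponent with $0\le1/q<s_p/2$ is allowed. The time exponent of $Y$ satisfies
\[
 \frac{1+s_p}{2p}=\frac{p-1}p\cdot\frac1{2p-2}+\frac1p\cdot\frac{s_p}2 .
\]
Hence the weight of the $L^{2p-2}$ norm tends to $(p-1)/p$ as $1/q\to s_p/2$.
\end{proof}

\section{Interaction of waves with separated profiles}

\subsection{A bilinear estimate}

\begin{lemma}\label{nullplane}
Let $H\in C_0^\infty(\Rm\times\Sp)$, $\omega_0\in\Sp$, $s_0\in\Rm$, $\delta>0$, and $w=\UU(\one_{\{|\omega-\omega_0|\ge\delta\}}\partial_sH)$. Then
\[
 \int_{\Rm^3}|w(x,s_0-x\cdot\omega_0)|^2dx\lesssim\delta^{-2}\|H\|_0^2 .
\]
\end{lemma}
\begin{proof}
Up to a constant factor, $w(x,s_0-x\cdot\omega_0)$ equals
\[
 \int_{|\omega-\omega_0|\ge\delta}\int_\Rm\nu\hat H(\nu,\omega)e^{i\nu s_0}e^{ix\cdot\xi}\,d\nu\,d\omega,\qquad\xi=\nu(\omega-\omega_0).
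\]
The map $(\nu,\omega)\mapsto\xi$ is injective for $\nu\ne0$, since $\nu=-|\xi|^2/(2\xi\cdot\omega_0)$. Its Jacobian is $\nu^2(1-\omega\cdot\omega_0)\ge\nu^2\delta^2/2$. Now apply Plancherel's theorem.
\end{proof}

For $N,\lambda>0$, and for $g=\partial_s^2\Gamma$ with $\Gamma$ compactly supported, define
\[
 \|g\|_{[N]}=\|g\|_0+N^2\|\Gamma\|_0,\qquad\|H\|_{(\lambda)}=\sum_{j=0}^2\lambda^{-j}\|\partial_s^jH\|_0 .
\]
If $g$ is supported in $|s|\le b$, then so is $\Gamma$.

\begin{proposition}\label{bilinear}
Let $g$ be supported in $|s|\le b$, and let $H\in C_0^\infty$ be supported in $s\ge R$, where $R\ge100b$. Put $w=\UU\partial_sH$. For every cell with $d\ge R$,
\begin{equation}\label{B1}
 \|\UU g\cdot w\|_{L^2(D^-)}\lesssim\frac{(b\rho)^{1/2}}R\|g\|_0\|H\|_0 .
\end{equation}
If moreover $g=\partial_s^2\Gamma$ as above, then for $N>0$ and $\lambda\ge1/R$,
\begin{equation}\label{B2}
 \|\UU g\cdot w\|_{L^2(D^-)}\lesssim\frac{(b\rho)^{1/2}}R\Big(\frac\lambda N\Big)^{1/2}\|g\|_{[N]}\|H\|_{(\lambda)} .
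\end{equation}
\end{proposition}
\begin{proof}
For $t\le0$ the wave $w$ is supported in $|x|-|t|\ge R$. Let
\[
 E=\{t\le0,\ |x|-|t|\ge R,\ \rho^2/2\le|x|^2-t^2\le9\rho^2\}\supset D^- .
\]
On $E$ we have $|x|\gtrsim\rho$, and $|x|^2-(t-s)^2\simeq\rho^2$ for $|s|\le b$.

\emph{Step 1.} We show that for $|s_0|\le b$ and $\omega_0\in\Sp$,
\begin{equation}\label{trace}
 \int_{\Rm^3}(\one_E|w|^2)(x,s_0-x\cdot\omega_0)\,dx\lesssim(\rho/R)^2\|H\|_0^2 .
\end{equation}
Let $(x,t)\in E$ satisfy $x\cdot\omega_0+t=s_0$, and let $x^\perp$ be the component of $x$ orthogonal to $\omega_0$. Then $|x^\perp|\simeq\rho$ and $x\cdot\omega_0\ge-b$. A direction $\omega$ contributes to $w(x,t)$ only if $x\cdot\omega+t\ge R$. In that case
\[
 R-b\le x\cdot(\omega-\omega_0)=x^\perp\cdot(\omega-\omega_0)-(x\cdot\omega_0)(1-\omega\cdot\omega_0)\le C\rho|\omega-\omega_0|+2b .
\]
Thus $|\omega-\omega_0|\gtrsim R/\rho$, and Lemma \ref{nullplane} gives \eqref{trace}.

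\emph{Step 2.} By \eqref{archimedes} and the Cauchy--Schwarz inequality, on $E$ we have
\[
 |\UU g(x,t)|^2\lesssim\frac b\rho\int_{\Sp}|g(x\cdot\omega+t,\omega)|^2d\omega .
\]
Multiply by $\one_E|w|^2$ and integrate. For each $\omega$, change the variable $t$ to $s=x\cdot\omega+t$ and use \eqref{trace}. This proves \eqref{B1}.

\emph{Step 3.} Choose $0\le\zeta\in C_0^\infty((\frac12,9))$ with $\zeta=1$ on $[1,8]$. For $t\le0$ put $V=\zeta\big((|x|^2-t^2)/\rho^2\big)w^2$. On $E$ we have $|x|/\rho^2\lesssim1/R\le\lambda$. Hence
\[
 V+\lambda^{-2}|\nabla_x^2V|\lesssim\tilde V:=\one_E\sum_{|\mathbf j|\le2}\lambda^{-2|\mathbf j|}|\partial_x^{\mathbf j}w|^2 .
\]
For fixed $t$, we have $\int|\UU g|^2V\,dx=(2\pi)^{-2}\iint I(\omega,\omega')\,d\omega\,d\omega'$, where
\[
 I(\omega,\omega')=\int g(x\cdot\omega+t,\omega)\,g(x\cdot\omega'+t,\omega')\,V\,dx .
\]
Take a unit vector $e\perp\omega'$ with $e\cdot\omega=|\omega\times\omega'|$. The second factor is constant in the direction $e$. We may estimate $I$ directly, or first integrate by parts twice in that direction. With $\tilde g=|g|+N^2|\Gamma|$ and $\mu=\lambda/N$, this gives
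\[
 |I|\lesssim\Theta\int\tilde g(x\cdot\omega+t,\omega)\,\tilde g(x\cdot\omega'+t,\omega')\,\tilde V\,dx,\qquad\Theta=\min\Big\{1,\frac{\mu^2}{|\omega\times\omega'|^2}\Big\}.
\]
A circle meets a ball of radius $\epsilon$ in length $O(\epsilon)$. So for fixed $\omega$, the integral of $\Theta$ over any circle of $\Sp$ with respect to arc length $dl$ is $O(\mu)$. For $(x,t)\in E$ and $|s|\le b$, the circle $x\cdot\omega'+t=s$ has radius $\simeq\rho/|x|$, so \eqref{archimedes} reads $d\omega'\simeq\rho^{-1}ds\,dl$. Therefore
\[
 \int_{|x\cdot\omega'+t|\le b}\Theta\,d\omega'\lesssim\mu b/\rho .
\]
Schur's test in $(\omega,\omega')$, applied at each point, now yields
\[
 \iint_{t\le0}|\UU g|^2V\,dx\,dt\lesssim\frac{\mu b}\rho\int_{\Sp}\iint\tilde g(x\cdot\omega+t,\omega)^2\,\tilde V\,dx\,dt\,d\omega .
\]
Since $\partial_x^{\mathbf j}w=\UU\partial_s(\omega^{\mathbf j}\partial_s^{|\mathbf j|}H)$, estimate \eqref{trace} applies to every term of $\tilde V$. We obtain \eqref{B2} as in Step 2.
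\end{proof}

\subsection{Estimates of the non-linear term}

\paragraph{Frequency pieces} For $N>0$ put $\QQ_{\le N}g=\phi_{1/N}*g$ and $\QQ_N=\QQ_{\le N}-\QQ_{\le N/2}$. These operators enlarge supports by at most $1/N$ and $2/N$, respectively. The kernel of $\QQ_N$ is the sixth derivative of a compactly supported function. By Plancherel's theorem,
\begin{equation}\label{LP}
 \sum_NN^{-2\alpha}\|\QQ_Ng\|_{[N]}^2\lesssim\|g\|_{-\alpha}^2,\qquad\sum_\lambda\lambda^{2\alpha}\|\QQ_\lambda H\|_{(\lambda)}^2\lesssim\|H\|_\alpha^2,
\end{equation}
where $N$ and $\lambda$ run over geometric progressions of ratio $2$. The same bounds hold for $N^{-1}\partial_s\QQ_N$ and $\lambda\partial_s^{-1}\QQ_\lambda$ in place of $\QQ_N$ and $\QQ_\lambda$. Here $\partial_s^{-1}$ is the compactly supported primitive.

We call $H$ an \emph{$R$-test function} if $H\in C_0^\infty((2R,4R)\times\Sp)$ and $\|H\|_\alpha\le1$. For $m=1,2,4,\dots$ put $\lambda_m=m/R$. Write $H=\sum_mH_m$, with $H_1=\QQ_{\le\lambda_1}H$ and $H_m=\QQ_{\lambda_m}H$ for $m\ge2$. All pieces are supported in $s\ge R$. By \eqref{local} and \eqref{LP},
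\begin{equation}\label{em}
 \|H_m\|_{(\lambda_m)}\le\lambda_m^{-\alpha}e_m,\qquad\sum_me_m^2\lesssim1 .
\end{equation}
We write $w=\UU\partial_sH$ and $w_m=\UU\partial_sH_m$.

\begin{proposition}\label{general}
Let $g$ be supported in $|s|\le b$, let $R\ge10^4b$, and let $H$ be an $R$-test function. Then
\[
 \iint_{t<0}|\UU g|^p|w|\,dx\,dt\lesssim(b/R)^\kappa\|g\|_{-\alpha}^p .
\]
\end{proposition}
\begin{proof}
The estimate is scale invariant, so we assume $b=1$ and $\|g\|_{-\alpha}=1$. Put $u=\UU g$. Fix a cell with $d\ge R$ and let $B=\rho^{1/2}/R$. Below, $N$ and $\nu$ are integer powers of $2$. For $N\ge2$ put $c_N=N^{-\alpha}\|\QQ_Ng\|_{[N]}$, and put $c_1=1$. Then $\sum c_N^2\lesssim1$.

\emph{Step 1.} We claim that
\begin{equation}\label{uw}
 \|uw\|_{L^2(D^-)}\lesssim B^{1-2\alpha}.
\end{equation}
For $\alpha=0$ this is \eqref{B1}. For $\alpha>0$, let $u^{(1)}=\UU\QQ_{\le1}g$ and $u^{(N)}=\UU\QQ_Ng$ for $N\ge2$. We have
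\[
 \|u^{(N)}\|_{L^4(D)}\lesssim N^{\alpha-1/2}c_N,\qquad\|w_m\|_{L^4}\lesssim\lambda_m^{1/2-\alpha}e_m .
\]
The bound for $u^{(1)}$ follows from Proposition \ref{linear}, and the others from \eqref{strichartz}. Together with \eqref{B1}, they give
\[
 \|u^{(N)}w_m\|_{L^2(D^-)}\lesssim\min\{B,(\lambda_m/N)^{1/2}\}\,(\lambda_m/N)^{-\alpha}c_Ne_m .
\]
Since $0<\alpha<\frac12$, Schur's test proves \eqref{uw}.

\emph{Step 2: $p\le4$ or $p=5$.} By Proposition \ref{linear}, \eqref{critical} and \eqref{uw},
\[
 \int_{D^-}|u|^p|w|\le\|u\|_{L^{2p-2}(D)}^{p-1}\|uw\|_{L^2(D^-)}\lesssim\rho^{-p\sigma_0+\frac12-\alpha}R^{2\alpha-1}.
\]
If $p\le4$, then $p\sigma_0=p-3>\frac{p-3}{p-1}=\frac12-\alpha$. By \eqref{cellsum}, the sum over all cells is $O(R^{-\kappa_0})$. If $p=5$, then $p\sigma_0=\frac32$ and the sum is $O(R^{-2})$. In both cases this is the required bound.

\emph{Step 3: $4<p<5$.} Let $\nu_0$ be the power of $2$ in $[300/R,600/R)$. For $\nu_0\le N\le1$ the profile $\QQ_Ng$ is supported in $|s|\le3/N\le R/100$, and $\|\QQ_Ng\|_{[N]}\lesssim N^{1/2}$ by \eqref{lowbound}. Define
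\[
 \tilde e_N=\sum_m\min\{1,(\lambda_m/N)^{1/2}\}\,(\lambda_m/N)^{-\alpha}e_m ,
\]
so that $\sum\tilde e_N^2\lesssim1$. Summing \eqref{B1} and \eqref{B2} over $m$, we get
\[
 \|\UU\QQ_Ng\cdot w\|_{L^2(D^-)}\lesssim\begin{cases}Bc_N\tilde e_N,&N\ge2,\\ BN^{-\alpha}\tilde e_N,&\nu_0\le N\le1.\end{cases}
\]
For $\nu_0\le\nu\le1$, the wave $u_{>\nu}=u-\UU\QQ_{\le\nu}g$ therefore satisfies
\begin{equation}\label{highpart}
 \|u_{>\nu}w\|_{L^2(D^-)}\lesssim B\nu^{-\alpha}f_\nu,\qquad f_\nu=\nu^\alpha+\sum_{\nu<N\le1}(\nu/N)^\alpha\tilde e_N,\qquad\sum_\nu f_\nu^2\lesssim1 .
\end{equation}
On the other hand, \eqref{lowbound} and \eqref{Linfty} give $|\UU\QQ_{\le\nu}g|\le C_0(\nu/R)^{1/2}$ on $D$. Put $h_\nu=2C_0(\nu/R)^{1/2}$. At points of $D$ where $|u|>h_\nu$, we have $|u|\le2|u_{>\nu}|$. We split $D^-$ according to the size of $|u|$.

The set $\{|u|>h_1\}$ contributes at most
\[
 2\|u\|_{L^{2p-2}(D)}^{p-1}\|u_{>1}w\|_{L^2(D^-)}\lesssim\rho^{-\frac{p-3}2}R^{-1}.
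\]
The sum over all cells is $O(R^{-(p-1)/2})$.

Next, $h_{\nu_0}\simeq1/R$ and $\|u\|_{L^6(D)}^3\lesssim\rho^{-1}$. So the set $\{|u|\le h_{\nu_0}\}$ contributes at most
\[
 h_{\nu_0}^{p-4}\|u\|_{L^6(D)}^3\|uw\|_{L^2(D^-)}\lesssim R^{4-p}\rho^{-1}B^{1-2\alpha}.
\]
The sum over all cells is $O(R^{-\kappa_0})$.

There remain the disjoint sets $E_\nu=D^-\cap\{h_\nu<|u|\le h_{2\nu}\}$, $\nu_0\le\nu\le\frac12$. By \eqref{highpart} and the Cauchy--Schwarz inequality in $\nu$, they contribute at most
\begin{align*}
 2\sum_\nu h_{2\nu}^{p-4}\|u\|_{L^6(E_\nu)}^3\|u_{>\nu}w\|_{L^2(D^-)}
 &\lesssim B\|u\|_{L^6(D)}^3\max_{\nu_0\le\nu\le1}(\nu/R)^{\frac{p-4}2}\nu^{-\alpha}\\
 &\lesssim\rho^{-1/2}R^{-1}\max\big\{R^{-\frac{p-4}2},R^{4-p+\alpha}\big\}.
\end{align*}
The sum over all cells is $O(R^{-(p-1)/2}+R^{-\kappa_0})$.
\end{proof}

Under \eqref{F2} there is a further cancellation. The vector field $\Sc=x\cdot\nabla_x+t\partial_t$ satisfies $\Sc\UU g=\UU(s\partial_sg)$. So at a given frequency, it is much larger on $w$ than on a wave whose profile is supported near $s=0$.

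\begin{proposition}\label{autonomous}
Let $4<p\le5$ and assume \eqref{F1} and \eqref{F2}. Let $U=\sum_j\UU g_j$ be a finite sum, where $g_j$ is supported in $|s|\le b_j$ and $1\le b_j\le10^{-4}R$. Put $M=\sum_jb_j\|g_j\|_{-\alpha}$. Then for every $R$-test function,
\[
 \Big|\iint_{t<0}F(x,t,U)\,w\,dx\,dt\Big|\lesssim M^pR^{-\kappa_0}.
\]
\end{proposition}
\begin{proof}
Let $g_{j,1}=\QQ_{\le1/b_j}g_j$, and $g_{j,k}=\QQ_{k/b_j}g_j$ for $k=2,4,\dots$. These profiles are supported in $|s|\le2b_j$. Put $U_k=\sum_j\UU g_{j,k}$ and $U_{\le m}=\sum_{k\le m}U_k=\sum_j\UU\QQ_{\le m/b_j}g_j$.

By scaling, \eqref{lowbound} and \eqref{local}, we have $\|s\partial_sg_{j,1}\|_{-\alpha}\lesssim\|g_j\|_{-\alpha}$. The total power of $b$ in Proposition \ref{linear} is at most $1$. Hence, for cells with $d\ge R$ and uniformly in $m$,
\begin{equation}\label{Ubounds}
 \|U\|_{L^q(D)}+\|U_{\le m}\|_{L^q(D)}+\|\Sc U_1\|_{L^q(D)}\lesssim M\rho^{-\gamma(q)},\qquad4\le q\le2(p-1).
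\end{equation}

\emph{Step 1: integration by parts.} Put $\tilde H_1=H_1$, and $\tilde H_m=s^{-1}\partial_s^{-1}H_m$ for $m\ge2$. Let $\tilde w_m=\UU\partial_s\tilde H_m$. Each $\tilde H_m$ is smooth and compactly supported in $s\ge R$. After enlarging the sequence $e_m$ in \eqref{em}, we have
\begin{equation}\label{tildeH}
 \|\tilde H_m\|_{(\lambda_m)}\le m^{-1}\lambda_m^{-\alpha}e_m .
\end{equation}
For $m\ge2$ we have $(s\partial_s+2)\partial_s\tilde H_m=\partial_s^2(s\tilde H_m)=\partial_sH_m$, that is, $w_m=(\Sc+2)\tilde w_m$.

The wave $U_{\le m}$ is smooth. By \eqref{F1} and \eqref{F2}, $F(x,t,U_{\le m})$ is locally Lipschitz on rays from the origin, and
\[
 |\Sc[F(x,t,U_{\le m})]|\lesssim|U_{\le m}|^{p-1}\big(|U_{\le m}|+|\Sc U_{\le m}|\big).
\]
The series $\sum w_m$ converges to $w$ in $Z'$. In the term containing $w_m$, write
\[
 F(x,t,U)=\big[F(x,t,U)-F(x,t,U_{\le m})\big]+F(x,t,U_{\le m}).
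\]
For $m\ge2$ we integrate the second part by parts along rays. There is no boundary term at $t=0$, since $\Sc$ is tangent to that hyperplane. A cut-off at infinity can be removed, since $F(x,t,U_{\le m})\tilde w_m\in L^1$. With $W_m=|U|+|U_{\le m}|$, we obtain
\[
 \Big|\iint_{t<0}F(x,t,U)w\Big|\lesssim\sum_{k,m}\iint_{t<0}W_m^{p-1}J_{k,m},\qquad
 J_{k,m}=\begin{cases}|U_k||w_m|,&k>m,\\(|U_k|+|\Sc U_k|)|\tilde w_m|,&k\le m.\end{cases}
\]

\emph{Step 2: the terms with $k=1$.} By \eqref{strichartz} and \eqref{tildeH},
\[
 \|\tilde w_m\|_{L^7}\lesssim\|\tilde H_m\|_{13/14}\lesssim m^{-1}\lambda_m^{\frac{13}{14}-\alpha}.
\]
Use H\"older's inequality, \eqref{Ubounds} with $q=7p/6\in(4,6)$, and \eqref{cellsum}. Since $p\gamma(q)=p-\frac{24}7$, these terms add up to at most a constant times
\[
 M^pR^{-(p-\frac{24}7)}\sum_mm^{-1}(m/R)^{\frac{13}{14}-\alpha}\lesssim M^pR^{-\kappa_0}.
\]

\emph{Step 3: the terms with $k\ge2$.} Note that $s\partial_s(\partial_s^2\Gamma)=\partial_s^2(s\partial_s\Gamma-2\Gamma)$. By \eqref{LP} there are numbers $c_{j,k}$ such that, with $N=k/b_j$,
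\[
 \|g_{j,k}\|_{[N]}+k^{-1}\|s\partial_sg_{j,k}\|_{[N]}\le N^\alpha c_{j,k},\qquad\sum_kc_{j,k}^2\lesssim\|g_j\|_{-\alpha}^2 .
\]
The sequence $c_k=\sum_jb_jc_{j,k}$ has $\ell^2$ norm $O(M)$. Apply \eqref{B2} with $\lambda_m/N=(m/k)(b_j/R)$, and sum over $j$ using $b_j^{1-\alpha}\le b_j$. This gives
\[
 \|J_{k,m}\|_{L^2(D^-)}\lesssim\rho^{1/2}R^{\alpha-\frac32}\min\{1,k/m\}\,(m/k)^{\frac12-\alpha}c_ke_m .
\]
By Schur's test, the sum over $k$ and $m$ is $O(M\rho^{1/2}R^{\alpha-3/2})$. By \eqref{Ubounds} and \eqref{critical}, $\|W_m^{p-1}\|_{L^2(D)}\lesssim M^{p-1}\rho^{-(p-2)/2}$. Summing over the cells, we get $O(M^pR^{-(p/2-\alpha)})$. Finally $p/2-\alpha\ge\kappa_0$, because $p\le5$.
\end{proof}

\section{Non-radiative solutions to non-linear equations}\label{sec:nonlinear}

Let $u$ and $G$ be as in Theorem \ref{main}, and put $y(r)=\|\chi_ru\|_Y$. By finite speed of propagation,
\begin{equation}\label{duhamel}
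 u=\UU G+\int_0^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}\big[\chi_rF(\cdot,\tau,u)\big]d\tau\qquad\text{in }\{|x|>r+|t|\}.
\end{equation}
We have $\|\chi_r\UU G\|_Y\to0$ as $r\to\infty$. The Strichartz estimates and a continuity argument on expanding time intervals therefore give
\begin{equation}\label{small}
 y(r)\le2\|\chi_r\UU G\|_Y\qquad\text{for large }r.
\end{equation}

\begin{lemma}\label{pairing}
Let $r$ be large, $H\in C_0^\infty((r,\infty)\times\Sp)$ and $w=\UU\partial_sH$. Then
\[
 2\langle G,H\rangle=\iint_{t<0}F(x,t,u)\,w\,dx\,dt .
\]
Moreover $\|\PP_r^\pm G\|_{-\alpha}\lesssim y(r)^p$.
\end{lemma}
\begin{proof}
Let $\Lambda(t)=\langle u_t,w\rangle-\langle u,w_t\rangle$. We have $w=\partial_t\UU H$ and $w_t=\Delta\UU H$. So $\Lambda(0)$ is the energy pairing of $\UU G$ and $\UU H$, which equals $2\langle G,H\rangle$ by \eqref{isometry}. Duhamel's formula gives
\[
 \Lambda(0)-\Lambda(t)=\int_t^0\!\int_{\Rm^3}Fw\,dx\,d\tau .
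\]
For $t\le0$ the pair $(w,w_t)$ is supported in $|x|\ge r+|t|$, and it is bounded in $\mathcal H^{1-s_p}$. Definition \ref{def} thus gives $\Lambda(t_k)\to0$ as $k\to-\infty$. Also
\[
 \iint_{t<0}|Fw|\lesssim\|\chi_rF\|_Z\|w\|_{Z'}\lesssim y(r)^p\|H\|_\alpha .
\]
This proves the identity and, by \eqref{duality}, the bound for $\PP_r^+G$. Time reversal preserves all our hypotheses and replaces $G(s,\omega)$ by $G(-s,-\omega)$. This gives the bound for $\PP_r^-G$.
\end{proof}

For a large $b_0\ge1$ put $b_j=2^jb_0$, $G_0=\PP_{-b_0,b_0}G$, and $G_j=\one_{\{b_{j-1}<|s|<b_j\}}G$ for $j\ge1$. Let $U^n=\sum_{j\le n}\UU G_j$.

\begin{lemma}\label{firstdecay}
Let $0<\sigma<\sigma_0$, with $\sigma_0$ as in \eqref{critical}. If $b_0$ is large enough, then for all $n\ge0$,
\[
 y(b_n)\lesssim b_n^{-\sigma},\qquad\|G_n\|_{-\alpha}\lesssim b_n^{-p\sigma},\qquad\|\chi_{b_n}(u-U^n)\|_Y\lesssim b_n^{-p\sigma}.
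\]
\end{lemma}
\begin{proof}
Fix $\sigma'\in(\sigma,\sigma_0)$ and write $y_n=y(b_n)$. We have $G=\sum_{j\le n}G_j+\PP_{b_n}^+G+\PP_{b_n}^-G$. By \eqref{small}, Corollary \ref{Ydecay} and Lemma \ref{pairing},
\[
 y_n\le C2^{-n\sigma'}+C\sum_{j=0}^n2^{-(n-j)\sigma'}y_j^p,
\]
with $C$ independent of $b_0$. Since $y_j\le y_0$, the number $M_n=\max_{j\le n}2^{j\sigma}y_j$ satisfies $M_n\le C+C'y_0^{p-1}M_n$. Choose $b_0$ so that $C'y_0^{p-1}\le\frac12$. This proves the first estimate. The other two follow from Lemma \ref{pairing}, \eqref{duhamel} and the Strichartz estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal it suffices to treat $\PP_r^+G$. We have
\[
 \|\PP_r^+G\|_{-\alpha}\le\sum_{i\ge0}\|\PP_{2^ir,2^{i+1}r}G\|_{-\alpha}.
\]
In view of \eqref{duality}, it is enough to show that $|\langle G,H\rangle|$ is $O(R^{-\kappa})$ in case (a) and $O(R^{-\kappa_0})$ in case (b), for large $R$ and all $R$-test functions $H$. Choose $n$ with $b_n\le10^{-4}R<b_{n+1}$.

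(a) We have $\kappa/p\le\frac{p-3}{p-1}<p-3$ and $\kappa/p<\frac12<\frac{p-2}2$. So we may fix $\sigma<\sigma_0$ with $p\sigma>\kappa/p$. We use Lemma \ref{pairing} and the triangle inequality in $L^p(\one_{\{t<0\}}|w|\,dx\,dt)$. Proposition \ref{general} applies to each $\UU G_j$ with $j\le n$. The remainder $u-U^n$ is handled by $\|w\|_{Z'}\lesssim1$. By Lemma \ref{firstdecay},
\[
 |\langle G,H\rangle|^{1/p}\lesssim\sum_{j\le n}(b_j/R)^{\kappa/p}\|G_j\|_{-\alpha}+\|\chi_{b_n}(u-U^n)\|_Y\lesssim R^{-\kappa/p}.
\]

(b) By (a) we may assume $p>4$, so that $\sigma_0=\frac{p-2}{2p}$. Then $p\sigma_0>1$. Also $(2p-1)\sigma_0>\kappa_0$, as this is equivalent to $p^2-7p+2<0$. Fix $\sigma<\sigma_0$ satisfying the same two inequalities. Then $\sum_jb_j\|G_j\|_{-\alpha}<\infty$, and Proposition \ref{autonomous} gives
\[
 \Big|\iint_{t<0}F(x,t,U^n)\,w\Big|\lesssim R^{-\kappa_0}.
\]
By \eqref{F1} and Lemma \ref{firstdecay},
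\[
 \iint_{t<0}|F(x,t,u)-F(x,t,U^n)||w|\lesssim\big(y(b_n)+\|\chi_{b_n}U^n\|_Y\big)^{p-1}\|\chi_{b_n}(u-U^n)\|_Y\lesssim R^{-(2p-1)\sigma}.
\]
Lemma \ref{pairing} completes the proof.
\end{proof}

\section{Optimality of the decay rates}\label{sec:sharp}

Fix a smooth radial function $\eta$ with $\eta=0$ for $|x|\le\frac12$ and $\eta=1$ for $|x|\ge1$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We use the stationary solutions familiar from the radial theory \cite{shen}. Since $p>3$, a contraction argument solves
\[
 z(r)=1\mp\int_r^\infty(\tau-r)\tau^{1-p}z(\tau)^p\,d\tau
\]
for large $r$, with $z(r)\to1$. Then $W=z(|x|)/|x|$ satisfies $-\Delta W=\pm W^p$, and $\pm z'(r)\simeq r^{2-p}$.

For large $L$ put $W_L=\eta(x/L)W$. We have $|\nabla W_L|\lesssim|x|^{-2}\one_{\{|x|\ge L/2\}}$, so the Sobolev embedding gives $\|W_L\|_{\dot H^{s_p}}\lesssim L^{\alpha-1/2}$. By the small data theory, the solution with data $(W_L,0)$ is global. By finite speed of propagation it equals $W$ for $|x|>L+|t|$. The pairs $(W_{L+|t|},0)$ show that it is weakly non-radiative.

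For a profile independent of $\omega$ we have $\UU G=|x|^{-1}\int_{t-|x|}^{t+|x|}G(s)\,ds$. Hence $G(s)=\frac12z'(s)$ for $s>L$. Test against $H=h(s/r)$, where $0\le h\in C_0^\infty((1,2))$ is not zero. We get
\[
 \|\PP_r^+G\|_{-\alpha}\gtrsim r^{3-p}/r^{\frac12-\alpha}=r^{-\kappa_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We build a non-radiative free wave that is large on a sequence of long tubes, and perturb it inside these tubes. Choose $r_1$ large and $r_{k+1}\ge10r_k$ so that $\varepsilon(r_k)\le2^{-kp}/k$. Put $\delta_k=2^{-k}r_k^{-1/2}$. Fix an even $\theta\in C_0^\infty((-2,2))$ with $\theta\ge0$ and $\theta=1$ on $[-1,1]$. Define
\begin{align*}
 g(s,\omega)&=\theta(s)\sum_{k\ge1}2^{-k}r_k^{1/2}\one_{\{|\omega_3|\le1/(32r_k)\}},\\
 v_k(x,t)&=\delta_k^p\,\theta(8t)\theta(8x_1)\theta(8x_2)\theta(x_3/r_k-6)(1+\cos x_3),
\end{align*}
and let $u=\UU g+\sum_kv_k$.

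\emph{The equation.} We have $\|g\|_\beta<\infty$ for all $\beta>-\frac12$. Every derivative of $v_k$ has all its $L^q_x$ norms of size $O(\delta_k^pr_k)$, which is summable. So $u$ is smooth, $u\in Y$, and $(u,u_t)\in C(\Rm;\mathcal H^{s_p})$.

The supports of the $v_k$ are disjoint. On the support of $v_k$ we have $|x\cdot\omega+t|\le1$ whenever $|\omega_3|\le1/(32r_k)$. There, consequently,
\[
 u\ge\UU g\gtrsim\delta_k,\qquad|(\partial_t^2-\Delta)v_k|\lesssim\delta_k^p .
\]
Define $K=u^{-p}(\partial_t^2-\Delta)v_k$ on the support of $v_k$, and $K=0$ elsewhere. Then $K$ is smooth and bounded, and $\partial_t^2u-\Delta u=K|u|^{p-1}u$.

\emph{The lower bound.} By Radon's inversion formula, the data $(v_k(\cdot,0),0)$ have the profile
\[
 G^{(k)}(s,\omega)=-\frac1{4\pi}\,\partial_s^2\int_{x\cdot\omega=s}v_k(x,0)\,dS(x).
\]
The data of $u$ have the profile $G=g+\sum_kG^{(k)}$. If $\omega_3\ge\frac12$, then $G^{(k)}(\cdot,\omega)$ is supported in $(r_k,9r_k)$, and these intervals are disjoint. By the boundedness of the cut-offs and the Fourier slice theorem,
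\[
 \|\PP_{r_k}^+G\|_{-\alpha}^2\gtrsim\|\one_{\{\omega_3\ge1/2\}}G^{(k)}\|_{-\alpha}^2\gtrsim\int_{\xi_3\ge|\xi|/2}|\xi|^{2s_p}|\hat v_k(\xi,0)|^2d\xi .
\]
For a small constant $c>0$, we have $|\hat v_k(\xi,0)|\gtrsim\delta_k^pr_k$ on the box $|\xi_1|,|\xi_2|\le c$, $|\xi_3-1|\le c/r_k$. Hence
\[
 \|\PP_{r_k}^+G\|_{-\alpha}\gtrsim\delta_k^pr_k^{1/2}=2^{-kp}r_k^{-\frac{p-1}2}\ge k\,\varepsilon(r_k)\,r_k^{-\frac{p-1}2}.
\]

\emph{The solution is weakly non-radiative.} For $|t|\ge1$ we have $u=\UU g$. The energy of this wave in $\{|x|>L\}$, $L=2+|t|$, tends to zero as $|t|\to\infty$. Define an extension operator by
\[
 \mathbf E_Lf(x)=\begin{cases}f(x),&|x|>L,\\ \eta(x/L)\,f\big((2L-|x|)x/|x|\big),&|x|\le L.\end{cases}
\]
It is bounded on $L^2$, and Hardy's inequality outside a ball gives $\|\nabla\mathbf E_Lf\|_{L^2}\lesssim\|\nabla f\|_{L^2(|x|>L)}$. So it is bounded on $\dot H^\beta$ for $0\le\beta\le1$, uniformly in $L$.

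The pair $(\mathbf E_Lu(\cdot,t),\one_{\{|x|>L\}}u_t(\cdot,t))$ agrees with $(u,u_t)$ for $|x|>L$. As $|t|\to\infty$, it tends to zero in $\mathcal H^1$ and stays bounded in $\mathcal H^\beta$ for any fixed $\beta\in(\frac12,s_p)$. By interpolation it tends to zero in $\mathcal H^{s_p}$, as Definition \ref{def} requires.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CDKM} C. Collot, T. Duyckaerts, C. Kenig and F. Merle, \emph{On classification of non-radiative solutions for various energy-critical wave equations}, arXiv:2211.16085.
\bibitem{CL} R. C\^ote and C. Laurent, \emph{On the set of non radiative solutions for the energy critical wave equation}, arXiv:2406.14932.
\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, \emph{Decay estimates for nonradiative solutions of the energy-critical focusing wave equation}, arXiv:1912.07655.
\bibitem{friedlander} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980), 483--515.
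\bibitem{GV} J. Ginibre and G. Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.
\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space approach to wave equation bilinear estimates}, arXiv:math/0106091.
\bibitem{LSW} L. Li, R. Shen and C. Wang, \emph{Radiation fields and non-radiative solutions to the energy sub-critical wave equations}, arXiv preprint, June 2022.
\bibitem{LSWradon} L. Li, R. Shen and C. Wang, \emph{An inequality concerning Radon transform and non-radiative linear waves via a geometric method}, arXiv:2201.02284.
\bibitem{LSWW} L. Li, R. Shen, C. Wang and L. Wei, \emph{Asymptotic behaviour of non-radiative solution to the wave equations}, arXiv:2201.02286.
\bibitem{LSWei} L. Li, R. Shen and L. Wei, \emph{Explicit formula of radiation fields of free waves with applications on channel of energy}, Anal. PDE 17 (2024), 723--748.
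\bibitem{shen} R. Shen, \emph{Weakly non-radiative radial solutions to 3D energy subcritical wave equations}, arXiv:2005.11681.
\bibitem{tataru} D. Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. 123 (2001), 37--77.
\bibitem{triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.
\end{thebibliography}

\end{document}
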